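\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}^N}
\newcommand{\G}{\mathsf{G}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Te}{T_{\mathrm{e}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Fast diffusion on the hyperbolic space without radial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative solutions of $u_t=\Delta(u^m)$ on $\HH$, $N\ge2$, near their extinction time $T$, with no symmetry assumption. For $m\in(m_s,1)$, $m_s=\frac{N-2}{N+2}$, we characterize the locally integrable data for which $u$ converges in relative error to a separable solution of finite energy. The condition is that the tails and the singularities of the datum, taken alone, become extinct before time $T$. It holds in the usual Lebesgue classes, and for bounded data that are $o(r^{-1/(1-m)})$ at infinity. The relative error and all its spatial derivatives are then uniformly $O((T-t)^\gamma)$, where $\gamma$ is given by a spectral gap and is optimal. We also prove a global Harnack principle for every $m\in(0,1)$, and we show that the separable extinction rate fails when $m\le m_s$.
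\end{abstract}

\maketitle

\section{Introduction and preliminaries}

This paper concerns the extinction of solutions to the \emph{fast diffusion equation}
\begin{equation}\label{fde}
\begin{cases}
u_t=\Delta(u^m) & \text{on }\HH\times(0,\infty)\\
u=u_0\ge0 & \text{on }\HH\times\{0\}
\end{cases}
\end{equation}
on the hyperbolic space of dimension $N\ge2$, where $m\in(0,1)$ and $u_0\in L^1_{\rm loc}(\HH)$. By \emph{the} solution we mean the minimal one, which is the monotone limit of the Dirichlet approximations recalled in Section \ref{sub:pre}. Its \emph{extinction time} $T=T(u_0)\in[0,\infty]$ is the first time at which it vanishes identically. We fix a reference point $o$, and write $r=d(x,o)$ and $B_R=\{r<R\}$.

Let $m_s=\frac{N-2}{N+2}$. For $m\in(m_s,1)$, Mancini and Sandeep \cite{MS} proved that the positive solutions in $H^1(\HH)$ of
\begin{equation}\label{emden}
-\Delta V=V^{\frac1m}
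\end{equation}
form a single family $\{V_a\}_{a\in\HH}$ of translates, $V_a$ being radial about the pole $a$. Each of them gives a \emph{separable solution} that vanishes at time $T$:
\[
\mathcal V_a(x,t)=\Gamma(t)\,V_a^{\frac1m}(x),\qquad \Gamma(t)=[(1-m)(T-t)]^{\frac1{1-m}}.
\]

On bounded Euclidean domains, separable solutions are known to describe extinction \cite{BH,DKV,FS}, also in relative error \cite{BGV2}. Sharp rates in that setting are due to Bonforte and Figalli \cite{BF}, Akagi \cite{A}, and Choi, McCann and Seis \cite{CMS}. For $m=m_s$ on $\mathbb R^N$, see \cite{dPS,CFM,KY}.

On $\HH$, Grillo and Muratori \cite{GM} proved that $u/\mathcal V_o\to1$ uniformly, together with its radial derivatives, when $m\in(m_s,1)$ and $u_0$ is \emph{radial} about $o$ and lies in $L^q$ with $q\ge1$, $q>N(1-m)/2$. Bhakta, Ganguly, Karmakar and Mazumdar \cite{BGKM} obtained a rate for the relative error, again for radial data, when $m_s<m<1/2$ and $3\le N\le5$. As explained in \cite{GM}, three things are missing without symmetry: a priori decay, compactness, and a mechanism that selects the pole. To our knowledge the nonradial problem has remained open.

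We solve it here, for the largest possible class of data and with the optimal rate. The class is described by the \emph{essential extinction time}
\[
\Te=\Te(u_0)=\lim_{k\to\infty}T([u_0]_k),\qquad [u_0]_k=(u_0-k\mathbf 1_{B_k})_+ .
\]
Since $T$ is monotone in the datum, the limit exists, does not depend on $o$, and satisfies $\Te\le T$. The rate is described by the problem
\begin{equation}\label{eig}
-\Delta\phi=\nu\,V_a^{\frac1m-1}\phi,\qquad \phi\in H^1(\HH),
\end{equation}
whose spectrum is discrete and independent of $a$. We let $\nu_*$ be its smallest eigenvalue strictly larger than $1/m$, and we put
\[
\gamma=\frac{m\nu_*-1}{1-m}>0 .
\]

\begin{thm}[convergence in relative error and optimal rate]\label{main}
Let $N\ge2$ and $m\in(m_s,1)$. Let $u$ be the solution of \eqref{fde} with a datum $0\le u_0\in L^1_{\rm loc}(\HH)$ such that $0<T<\infty$.
\begin{enumerate}
\item[(i)] There exists $a\in\HH$ such that
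\[
\lim_{t\to T^-}\left\|\frac{u(t)}{\mathcal V_a(t)}-1\right\|_\infty=0
\]
if and only if $\Te<T$.
\item[(ii)] In that case $a$ is unique. Moreover, for every integer $k\ge0$ and every $t_0\in(\Te,T)$ there is $C_k>0$ such that
\begin{equation}\label{rate}
\left\|\nabla^k\left(\frac{u(t)}{\mathcal V_a(t)}-1\right)\right\|_\infty\le C_k\,(T-t)^\gamma\qquad\forall t\in[t_0,T).
\end{equation}
\item[(iii)] The exponent $\gamma$ is optimal. There are smooth data, lying between two positive multiples of $V_o^{1/m}$, for which
\[
\liminf_{t\to T^-}\,(T-t)^{-\gamma}\left\|\frac{u(t)}{\mathcal V_a(t)}-1\right\|_\infty>0 .
\]
\end{enumerate}
\end{thm}

The hypothesis is automatically satisfied in a class that contains all the data of \cite{GM}, whether radial or not.

\begin{cor}\label{data}
Let $m\in(0,1)$, $u_0\not\equiv0$ and $0\le u_0\le w_1+w_2$, with $w_1,w_2\ge0$. Assume that
\begin{itemize}
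\item $w_1\in L^q(\HH)$, where either $1<q<\infty$ and $q\ge N(1-m)/2$, or $q=1>N(1-m)/2$;
\item $w_2$ is bounded and $w_2=o(r^{-1/(1-m)})$ uniformly as $r\to\infty$.
\end{itemize}
Then $0=\Te<T<\infty$. In particular \eqref{rate} holds if $m>m_s$.
\end{cor}

\begin{oss}
Here $o(\cdot)$ cannot be replaced by $O(\cdot)$. By \cite{BGGV}, equation \eqref{emden} has positive radial solutions $W$ such that $r^{m/(1-m)}W$ tends to a positive limit. The solution $\Gamma(t)W^{1/m}$ is not comparable with any $\mathcal V_a$.
\end{oss}

The next result shows that $\Te$ is exactly the time at which the solution acquires its universal spatial decay.

\begin{thm}[global Harnack principle]\label{harnack}
Let $m\in(0,1)$ and $0<T<\infty$. If $\Te<t_0<t_1<T$, there are positive constants $c,C,C_k$ such that
\[
c\,(T-t)^{\frac1{1-m}}e^{-\frac{N-1}m r}\le u\le C\,(T-t)^{\frac1{1-m}}e^{-\frac{N-1}m r},\qquad |\nabla^ku|\le C_k\,u
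\]
on $\HH\times[t_0,t_1]$. If $m>m_s$, these constants can be taken independent of $t_1$. For $0<t<\Te$, the function $e^{(N-1)r/m}u(t)$ is unbounded.
\end{thm}

The range of $m$ in Theorem \ref{main} cannot be enlarged, because below it even the separable time scale is wrong.

\begin{thm}[critical and subcritical $m$]\label{sub}
Let $m\in(0,m_s]$ and $\Te<T<\infty$. Then $(T-t)^{-1/(1-m)}\|u(t)\|_\infty\to\infty$ as $t\to T^-$.
\end{thm}

We do not determine the extinction profile when $m\le m_s$ or when $\Te=T$.

Much of the proof is carried out on the Green potential of $u$. The idea of combining potentials with the B\'enilan--Crandall inequality comes from \cite{BV}; see \cite{BBG} for fast diffusion on manifolds. Two further properties of the potential appear to be new. The first is a convexity inequality, which implies that $T^{1/(1-m)}$ is subadditive in the datum and which provides the a priori decay. The second is that, at any time after $\Te$, the potential is ordered with its reflections in all distant hyperplanes, and this provides compactness. Aleksandrov reflection was used for the Yamabe flow in \cite{Ye,dPS}; the difficulty here is to start it without any regularity of the datum at infinity. The pole is then selected by a gradient inequality, as in \cite{CFM,BGKM}, and the passage to the sharp uniform rate through a linear smoothing estimate is in the spirit of \cite{CMS}. For a necessary and sufficient tail condition in the Euclidean range without extinction, see \cite{BS}.

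\subsection{Preliminaries}\label{sub:pre}
Throughout the paper
\[
p=\frac1m,\qquad n=N-1,\qquad z=\cosh r,\qquad V=V_o,
\]
and $\phi\asymp\psi$ means that $\phi/\psi$ lies between two positive constants. We use the Poincar\'e--Sobolev inequalities
\begin{equation}\label{PS}
\|\phi\|_s\le C\|\nabla\phi\|_2,\qquad 2\le s<\infty,\quad (N-2)s\le2N .
\end{equation}
We give $H^1$ the norm $\|\nabla\cdot\|_2$ and denote its dual by $H^{-1}$. For $m>m_s$, the functions $V_a$ minimize $\|\nabla\phi\|_2/\|\phi\|_{p+1}$, and $e^{nr}V$ has a finite positive limit as $r\to\infty$; see \cite{MS,BGGV}.

The Green operator $\G=(-\Delta)^{-1}$ has kernel $g(d(x,y))$, where $g(\rho)=c_N\int_\rho^\infty(\sinh s)^{-n}\dd s$. We have $g(\rho)\ge ce^{-n\rho}$, and the kernel is in $L^\sigma$ for $1<\sigma<N/(N-2)$. The triangle inequality and Young's inequality therefore give, for $w\ge0$,
\begin{gather}
\G w\ge c\,z^{-n}\int w\,z^{-n},\label{G1}\\
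\|\G w\|_s\le C\|w\|_q\qquad\text{if } 1\le q<s\le\infty,\quad \frac1q-\frac1s<\frac2N .\label{G2}
\end{gather}
For radial $w\ge0$ one has
\begin{equation}\label{G3}
\G w(r)=\int_r^\infty(\sinh s)^{-n}\int_0^s w(\rho)(\sinh\rho)^n\dd\rho\dd s ,
\end{equation}
and in particular
\begin{equation}\label{G4}
\G(z^{-\beta})\le C z^{-\min(\beta,n)}\qquad\text{for }\beta>0,\ \beta\ne n .
\end{equation}

Let $u_j$ solve the equation in $B_j$ with zero boundary values and datum $\min(u_0,j)$. We use the following standard facts; see for instance \cite{BGV1,DKV,GMP}. The function $u_j$ is bounded, and continuous on $\overline{B_j}\times(0,\infty)$. It is smooth and positive in $B_j$ before a finite time $T_j$, and vanishes afterwards. The comparison principle holds, and $t^{-1/(1-m)}u_j$ is nonincreasing in $t$ \cite{BC}. By definition $u=\sup_ju_j$, so that $T=\sup_jT_j$ and
\begin{equation}\label{BC}
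u^m(x,s)\le (s/t)^{\frac m{1-m}}\,u^m(x,t)\qquad\text{for }0<t\le s .
\end{equation}
Let $1<q<\infty$ and $q\ge N(1-m)/2$. Inequality \eqref{PS} with $s=2q/(q+m-1)$ gives $\frac{\rm d}{{\rm d}t}\|u_j\|_q^{1-m}\le-c$ for $t<T_j$. Hence
\begin{equation}\label{ext}
T\le t+C\|u(t)\|_q^{1-m}\qquad\forall t\ge0 .
\end{equation}

Integrating the equation of $u_j$ in time gives $\G_ju_j(t)=\int_t^\infty u_j^m\dd s$, where $\G_j$ is the Green operator of $B_j$. By monotone convergence the \emph{potential} of $u$ satisfies
\begin{equation}\label{pot}
U(t):=\G u(t)=\int_t^\infty u^m(s)\dd s\qquad\forall t\ge0 .
\end{equation}
Together with \eqref{BC}, this yields for $0<t<s$
\begin{equation}\label{two}
(s-t)(t/s)^{\frac m{1-m}}u^m(s)\le U(t)\le (T-t)_+\,(T/t)^{\frac m{1-m}}u^m(t),
\end{equation}
the second inequality being used only when $T<\infty$.

If $T<\infty$, then $\G u_0$ is finite almost everywhere. Indeed, if $\eta$ is a high power of a cutoff function, H\"older's inequality gives $\frac{\rm d}{{\rm d}t}\int u_j\eta\le C(\int u_j\eta)^m$, as in \cite{HP}. Thus $u\in L^\infty(0,T;L^1_{\rm loc})$, and \eqref{pot} applies.

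Let $W$ be a positive radial solution of \eqref{emden} that vanishes at infinity, so that $W=\G W^p$. The minimal solution with datum $\Gamma(0)W^p$ lies below $\Gamma(t)W^p$. By \eqref{pot} their $m$-th powers have the same time integral, so the two coincide. Comparison on balls then shows that a solution which at some time lies between two multiples of $V_a^p$ stays between the corresponding separable solutions.

Finally, when $0<T<\infty$ we define the \emph{rescaled solution} $v$ by
\[
u(x,t)=\Gamma(t)\,v^p(x,\tau),\qquad \tau=\frac1{1-m}\log\frac T{T-t}.
\]
It satisfies
\begin{equation}\label{resc}
\partial_\tau v^p=\Delta v+v^p .
\end{equation}

\subsection{Plan of the paper}
Section \ref{sec:bounds} contains the bounds on compact time intervals and the proof of Corollary \ref{data}. The reflection argument is in Section \ref{sec:refl}. In Section \ref{sec:seq} we obtain convergence along a sequence of times and prove Theorem \ref{sub}. Section \ref{sec:rel} deals with the relative error and its rate. Section \ref{sec:der} treats derivatives and optimality, and completes the proofs of Theorems \ref{main} and \ref{harnack}.

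\section{Estimates from above and from below}\label{sec:bounds}

Here $m\in(0,1)$ is arbitrary. Our aim is the following result.

\begin{pro}\label{bounds}
Let $0<T<\infty$.
\begin{enumerate}
\item[(a)] On every compact subinterval of $(\Te,T)$ the solution is smooth and satisfies
\[
u^m\asymp U\asymp z^{-n},\qquad |\nabla^ku^m|\le C_kz^{-n}.
\]
\item[(b)] If $u^m(t_0)\le Cz^{-n}$ for some $t_0>0$, then $\Te\le t_0$.
\end{enumerate}
\end{pro}

The key is a way of splitting the datum.

\begin{lem}\label{convex}
Let $U,U',U''$ be the potentials of the solutions with nonnegative data $u_0,u_0',u_0''$, where $u_0\le u_0'+u_0''$. Then for $\theta\in(0,1)$ and $t\ge0$
\begin{equation}\label{cvx}
U(t)\le U'(\theta^{1-m}t)+U''((1-\theta)^{1-m}t).
\end{equation}
Consequently
\begin{equation}\label{subadd}
T(u_0)^{\frac1{1-m}}\le T(u_0')^{\frac1{1-m}}+T(u_0'')^{\frac1{1-m}} .
\end{equation}
\end{lem}

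\begin{proof}
We work in $B_j$. Put $\bar u(t)=u_j'(\theta^{1-m}t)+u_j''((1-\theta)^{1-m}t)$ and $Z=\G_j(u_j-\bar u)$. The function $Z$ is continuous on $\overline{B_j}\times[0,\infty)$, vanishes on $\partial B_j$, and is nonpositive at $t=0$. By concavity,
\[
\theta^{1-m}\xi^m+(1-\theta)^{1-m}\eta^m\le(\xi+\eta)^m\qquad\forall\xi,\eta\ge0 .
\]
Hence for $t>0$ we have $Z_t\le\bar u^m-u_j^m$, and also $-\Delta Z=u_j-\bar u$, with continuous right-hand sides.

Suppose that $Z-\eps t$ has a positive maximum on $\overline{B_j}\times[0,t_*]$, for some $\eps,t_*>0$. At the maximum point $\Delta Z\le0$, so $u_j\ge\bar u$ and $Z_t\le0$. This contradicts $Z_t\ge\eps$. Therefore $Z\le0$, and \eqref{cvx} follows as $j\to\infty$.

For \eqref{subadd} we may assume that $T(u_0')$ and $T(u_0'')$ are finite and positive. We then choose $\theta$ and $t$ with $\theta^{1-m}t=T(u_0')$ and $(1-\theta)^{1-m}t=T(u_0'')$.
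\end{proof}

Derivatives are controlled by a local rescaling, as in \cite{DKV,GM}.

\begin{lem}\label{reg}
Let $0<\delta\le1$, and let $v$ be a smooth solution of \eqref{resc} with $K^{-1}\le z^nv\le K$ on $\HH\times[\tau-\delta,\tau]$. Then $|\nabla^kv(\tau)|\le Cz^{-n}$ for every $k$. If $m>m_s$, we also have
\begin{equation}\label{schauder}
\|\nabla^k(v(\tau)/V-1)\|_\infty\le C\sup_{\sigma\in[\tau-\delta,\tau]}\|v(\sigma)/V-1\|_\infty .
\end{equation}
The constants depend only on $K,\delta,k,m,N$.
\end{lem}

\begin{proof}
Fix $x_0$ and put $\ell=z(x_0)^{-n}\le1$. The function $\tilde v(x,y)=\ell^{-1}v(x,\tau+\delta\ell^{p-1}y)$ solves
\[
\partial_y\tilde v^p=\delta\Delta\tilde v+\delta\ell^{p-1}\tilde v^p\qquad\text{on }\{d(x,x_0)<1\}\times[-1,0].
\]
On this cylinder it lies between two positive constants independent of $x_0$, so the equation is uniformly parabolic. Interior H\"older and Schauder estimates \cite{LSU} bound all the derivatives of $\tilde v$ on a smaller cylinder. This proves the first claim, which applies also to the stationary solution $V$.

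With $\tilde V=V/\ell$, the difference $\tilde w=\tilde v-\tilde V$ solves the linear equation
\[
p\tilde v^{p-1}\tilde w_y=\delta\Delta\tilde w+\delta\ell^{p-1}\,\frac{\tilde v^p-\tilde V^p}{\tilde v-\tilde V}\,\tilde w .
\]
On the smaller cylinder its coefficients have uniformly bounded derivatives. Schauder estimates now give \eqref{schauder}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bounds}]
(a) Let $\Te<t'<t_0<t_1<T$. Choose $k$ with $T([u_0]_k)<t'$, and then $\theta$ so small that $(1-\theta)^{1-m}t'\ge T([u_0]_k)$. We apply \eqref{cvx} with $u_0'=k\mathbf 1_{B_k}$ and $u_0''=[u_0]_k$. The last term vanishes at time $t'$, so
\[
U(t')\le\G(k\mathbf 1_{B_k})\le Cz^{-n}.
\]
On the other hand $U(t_1)\ge cz^{-n}$ by \eqref{G1}, because $u(t_1)\not\equiv0$. Since $U$ is nonincreasing in time, \eqref{two} gives $u^m\asymp U\asymp z^{-n}$ on $[t_0,t_1]$.

On compact subsets of $\HH\times(\Te,T)$ the functions $u_j$ are thus bounded above and, for large $j$, bounded away from zero. They therefore converge smoothly, and Lemma \ref{reg} gives the derivative bounds.

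(b) Let $u^{(k)}\le u$ be the solution with datum $[u_0]_k$. By \eqref{two},
\[
(u^{(k)})^m(t_0)\le Ct_0^{-1}\,\G[u_0]_k .
\]
The right-hand side tends to zero wherever $\G u_0$ is finite, hence almost everywhere. As $u^{(k)}(t_0)\le Cz^{-pn}$, dominated convergence gives $\|u^{(k)}(t_0)\|_q\to0$ for every finite $q\ge1$. By \eqref{ext}, $T([u_0]_k)\le t_0+o(1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{data}]
We first claim that $T(w)\le C\|w\|_q^{1-m}$ for $q$ as in the statement. For $q>1$ this is \eqref{ext}. For $q=1$ we have $1-m<2/N$, so we can pick $s\in(p,\infty)$ with $1-1/s<2/N$. By \eqref{two} and \eqref{G2}, the solution with datum $w$ satisfies $\|u(2t)\|_{sm}^m\le C\|w\|_1/t$. The claim follows from \eqref{ext} with exponent $sm>1$, at time $2\|w\|_1^{1-m}$.

Next let $\Lambda=\G((1+r)^{-1/(1-m)})$. By \eqref{G3}, $\Lambda\asymp(1+r)^{-m/(1-m)}$, so $-\Delta\Lambda\ge c\Lambda^p$. Thus $\xi(t)\Lambda^p$ is a supersolution when $\xi'=-c\xi^m$. It follows that $T(w)\le C\eps^{1-m}$ whenever $w\le\eps(1+r)^{-1/(1-m)}$.

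These two bounds show that $T(w_i)<\infty$ and $T([w_i]_k)\to0$ for $i=1,2$. Since $[u_0]_{2k}\le[w_1]_k+[w_2]_k$, inequality \eqref{subadd} gives $T<\infty$ and $\Te=0$. Finally, $T>0$ by \eqref{pot}.
\end{proof}

\section{Reflection estimates for the potential}\label{sec:refl}

The constants of Proposition \ref{bounds} may degenerate as $t\to T^-$. The next inequality holds up to the extinction time, and prevents the solution from drifting or splitting towards infinity.

\begin{pro}\label{refl}
Let $m\in(0,1)$ and $\Te<t_1<T<\infty$. There exists $L>0$ such that
\[
U(y,t)\le U(x,t)\qquad\text{whenever } t\in[t_1,T)\text{ and } r(y)\ge r(x)+2L .
\]
\end{pro}

Let $H$ be a totally geodesic hyperplane with $d(o,H)\ge L\ge1$, and let $\Sigma$ be the open half-space bounded by $H$ that contains $o$. We denote by $x^*$ the reflection of $x$ in $H$, and put $\phi^*(x)=\phi(x^*)$. \emph{In this section all constants are independent of $H$ and $L$.}

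Let $\delta(x)=d(x,H)$. In the hyperboloid model one sees at once that
\begin{equation}\label{zstar}
z^*=z+2\sinh\delta(x)\sinh\delta(o),\qquad z^*\ge\cosh L\qquad\text{in }\Sigma .
\end{equation}
For $\alpha>0$ we define in $\Sigma$
\[
\omega=1-\frac z{z^*}\in(0,1),\qquad F_\alpha=z^{-\alpha}-(z^*)^{-\alpha}\asymp z^{-\alpha}\omega .
\]
From $\Delta z=Nz$ and $|\nabla z|^2=z^2-1$ we get
\begin{equation}\label{Falpha}
-\Delta F_\alpha=\alpha(n-\alpha)F_\alpha+\alpha(\alpha+1)F_{\alpha+2}\ge\alpha(n-\alpha)F_\alpha .
\end{equation}
Write $\G(z^{-pn})=\Phi(z)$. Since $p>1$, formula \eqref{G3} gives $-\Phi'(z)\asymp z^{-n-1}$ on $[1,\infty)$. Hence $\Theta=\Phi(z)-\Phi(z^*)$ satisfies
\begin{equation}\label{Theta}
-\Delta\Theta=F_{pn},\qquad \Theta\asymp z^{-n}\omega\qquad\text{in }\Sigma .
\end{equation}
From now on we fix
\[
t_0\in(\Te,t_1),\qquad \alpha=\min(pn-1,\,n/2)\in(0,n),\qquad \eps=1/\sinh L,\qquad D=U-U^* .
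\]

\begin{lem}\label{start}
There are $c_1,C_1>0$ such that $D(t_0)\ge c_1\Theta-C_1\eps F_\alpha$ in $\Sigma$.
\end{lem}

\begin{proof}
At time $t_0$ we have $u\asymp z^{-pn}$ and $|\nabla u|\le Cz^{-pn}$. Choose $K$ so large that $u^*\le u/2$ wherever $z^*\ge Kz$. At such points $u-u^*\ge cz^{-pn}\omega$.

Now consider a point with $z^*<Kz$. By \eqref{zstar}, $\delta(x)\le K\eps z\omega$ and $1\le K\eps z$. Moreover $|u-u^*|\le C\delta(x)z^{-pn}$. For $\delta(x)\le1$ this follows from the gradient bound on the segment $[x,x^*]$, and for $\delta(x)>1$ from the bound on $u$. Consequently
\[
|u-u^*|+z^{-pn}\omega\le C\eps z^{1-pn}\omega .
\]

Since $\alpha\le pn-1$, in both cases \eqref{Falpha} and \eqref{Theta} give
\[
-\Delta D(t_0)=u-u^*\ge c_1F_{pn}-C\eps z^{1-pn}\omega\ge-\Delta(c_1\Theta-C_1\eps F_\alpha).
\]
The functions $D(t_0)$, $\Theta$ and $F_\alpha$ vanish on $H$ and at infinity, so the maximum principle concludes the proof.
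\end{proof}

The negative term is small, but it decays more slowly than the positive one. We remove it using the fact that diffusion is very fast at infinity.

\begin{proof}[Proof of Proposition \ref{refl}]
By \eqref{pot}, in $\Sigma\times(\Te,T)$ we have
\begin{equation}\label{linD}
D_t=\kappa\,\Delta D,\qquad \kappa=\frac{u^m-(u^*)^m}{u-u^*}\asymp\max(u,u^*)^{m-1},
\end{equation}
with $\kappa=mu^{m-1}$ where $u=u^*$. Proposition \ref{bounds} gives $\kappa\asymp z^{(p-1)n}$ on $\Sigma\times[t_0,t_1]$. In view of \eqref{Theta} we can fix $M$ such that $\kappa F_{pn}\le(M-1)\Theta$ there. We also fix an integer $\ell\ge2$ with $(p-1)n(\ell-1)\ge n$. Consider
\[
\underline D=c_1e^{-M(t-t_0)}\Theta-C_1\eps\,\sigma^\ell F_\alpha,\qquad \sigma=\frac{t_1-t}{t_1-t_0}.
\]
By \eqref{Falpha} and \eqref{Theta},
\[
\underline D_t-\kappa\Delta\underline D\le-c_1e^{-M(t_1-t_0)}\Theta+C_1\eps\left(\frac{\ell\,\sigma^{\ell-1}}{t_1-t_0}-c\,z^{(p-1)n}\sigma^\ell\right)F_\alpha .
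\]
Maximizing over $\sigma\ge0$, we see that the bracket is at most $Cz^{-(p-1)n(\ell-1)}\le Cz^{-n}$. Since $z^{-n}F_\alpha\le C\Theta$, the function $\underline D$ is a subsolution of \eqref{linD} as soon as $\eps$ is small. This fixes $L$.

Both $D$ and $\underline D$ vanish on $H$ and at infinity, uniformly in time, and they are ordered at $t_0$ by Lemma \ref{start}. The maximum principle yields $D(t_1)\ge\underline D(t_1)\ge0$. Applying it once more to \eqref{linD}, we obtain $D\ge0$ in $\Sigma\times[t_1,T)$.

Finally, let $r(y)\ge r(x)+2L$, and let $H$ be the perpendicular bisector of $[x,y]$. For $\xi\in H$ we have
\[
r(y)\le r(\xi)+d(\xi,y)=r(\xi)+d(\xi,x)\le 2r(\xi)+r(x),
\]
so $d(o,H)\ge L$. Also $x\in\Sigma$, because $r(x)<r(y)$. Hence $U(x,t)\ge U(x^*,t)=U(y,t)$.
\end{proof}

\section{Convergence of the rescaled solution along a sequence of times}\label{sec:seq}

In this section $m\in(0,1)$ and $\Te<T<\infty$. We fix $t_1\in(\Te,T)$ and call $\tau_1$ the corresponding rescaled time. Constants may depend on the solution, but not on $\tau\ge\tau_1$.

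\begin{pro}\label{seq}
Suppose that $\liminf_{\tau\to\infty}\|v(\tau)\|_\infty<\infty$. Then there are times $s_j\to\infty$ and a constant $K$ such that
\[
K^{-1}\le z^nv\le K\qquad\text{on }\HH\times[s_j-1,s_j+1].
\]
Moreover $v(s_j)$ converges in $C^2_{\rm loc}$ and in $H^1$ to a positive solution $\bar V$ of \eqref{emden}, which satisfies $\bar V+|\nabla\bar V|\le Cz^{-n}$.
\end{pro}

We begin with the energy estimates of Berryman and Holland \cite{BH}. Put
\[
J(v)=\frac12\int|\nabla v|^2-\frac1{p+1}\int|v|^{p+1},\qquad I(\tau)=\frac1p\int v^{1-p}(\Delta v+v^p)^2 .
\]

\begin{lem}\label{energy}
The function $J(v(\tau))$ is locally absolutely continuous on $[\tau_1,\infty)$, and there
\[
\frac{\rm d}{{\rm d}\tau}J(v)=-I,\qquad J(v)\ge0,\qquad \|v\|_{p+1}\le C .
\]
\end{lem}

\begin{proof}
Let $\phi=u^m$, $E=\int|\nabla\phi|^2$ and $y=\int u^{m+1}$. The bounds of Proposition \ref{bounds} justify the identities $y'=-(m+1)E$ and $E=-\int\phi\Delta\phi$.

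On a compact interval $[t',t'']\subset(\Te,T)$, inequality \eqref{BC} gives $\phi_t\le C\phi$. Hence $|\phi_t|\le2C\phi-\phi_t$, and $\int_{t'}^{t''}|\phi_t|\dd t\le Cz^{-n}$. Take cutoffs $\eta_R$ equal to $1$ on $B_R$, supported in $B_{R+1}$, and with bounded gradient. Then
\[
\frac12\left[\int|\nabla\phi|^2\eta_R\right]_{t'}^{t''}=-m\iint u^{m-1}(\Delta\phi)^2\eta_R-\iint\phi_t\,\nabla\phi\cdot\nabla\eta_R .
\]
The last term is $O(e^{-nR})$. Letting $R\to\infty$, we find that $E$ is absolutely continuous with $E'=-2m\int u^{m-1}(\Delta\phi)^2$. The same argument applied to $v$ gives the identity for $J$.

By the Cauchy--Schwarz inequality, $E'\le-2mE^2/y$. Therefore $Q=E\,y^{-2m/(m+1)}$ is nonincreasing. As $t\to T^-$ we have $U(t)\to0$, so $u(t)\to0$ in $L^1_{\rm loc}$, and then $y\to0$ because $u(t)\le Cu(t_1)$. Integrating the identity $(y^{(1-m)/(1+m)})'=-(1-m)Q$ from $t$ to $T$, we get $\|u(t)\|_{m+1}^{1-m}\le(1-m)(T-t)Q(t)$. In terms of $v$ this reads
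\[
\|v\|_{p+1}^{p-1}\le\frac{\|\nabla v\|_2^2}{\|v\|_{p+1}^2}=Q(t)\le Q(t_1),
\]
which gives the two remaining assertions.
\end{proof}

In rescaled variables, \eqref{BC} and \eqref{two} become
\begin{equation}\label{tworesc}
v(\tau+s)\le Ce^{ms}v(\tau),\qquad c\,v(\tau+1)\le\G v^p(\tau)\le Cv(\tau)\qquad\forall\tau\ge\tau_1,\ s\ge0 .
\end{equation}

\begin{lem}\label{linfty}
If $m>m_s$, then $\limsup_{\tau\to\infty}\|v(\tau)\|_\infty<\infty$.
\end{lem}

\begin{proof}
Let $\theta_0=1/(p+1)$. The condition $m>m_s$ means that $(p-1)\theta_0<2/N$. Pick $\eta$ strictly between these two numbers, and put $\theta_{i+1}=(p\theta_i-\eta)_+$. This sequence decreases and reaches $0$ in finitely many steps. If $\theta_i>0$ and $v$ is eventually bounded in $L^{1/\theta_i}$, then \eqref{tworesc} and \eqref{G2} show that it is eventually bounded in $L^{1/\theta_{i+1}}$. Lemma \ref{energy} starts the induction.
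\end{proof}

\begin{proof}[Proof of Proposition \ref{seq}]
Let $\|v(\sigma_j)\|_\infty\le C$ with $\sigma_j\to\infty$. By \eqref{tworesc}, $v$ and $\G v^p$ are bounded, uniformly in $j$, on intervals of any fixed length starting at $\sigma_j$. If $r(y)=R+2L$ with $R\ge1$, then Proposition \ref{refl} and Lemma \ref{energy} give
\[
|B_R|\,\big(\G v^p(y)\big)^{p+1}\le\int(\G v^p)^{p+1}\le C\int v^{p+1}\le C .
\]
Thus $\G v^p\le Cz^{-n/(p+1)}$ on those intervals, and $v$ satisfies the same bound one unit of time later.

By \eqref{tworesc} and \eqref{G4}, a bound $v(\tau)\le Cz^{-\beta}$ with $p\beta\ne n$ implies $v(\tau+1)\le C'z^{-\min(p\beta,n)}$. If $p\beta=n$ we first decrease $\beta$ slightly. After a number $\ell=\ell(m,N)$ of steps we obtain $v\le Cz^{-n}$ on $[\sigma_j+\ell,\sigma_j+\ell+3]$.

For a fixed large $q\ge2$, \eqref{ext} gives $\|v^p\|_q\ge c$. On the same intervals we then have $\int v^pz^{-n}\ge c\int v^{pq}\ge c$. By \eqref{tworesc} and \eqref{G1}, $v\ge c\,\G v^p\ge cz^{-n}$ there.

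Since $I$ is integrable on $[\tau_1,\infty)$, we can choose $s_j\in[\sigma_j+\ell+1,\sigma_j+\ell+2]$ with $I(s_j)\to0$. Note that
\begin{equation}\label{diss}
\|\Delta v+v^p\|_2^2\le p\,\|v\|_\infty^{p-1}I .
\end{equation}
Lemma \ref{reg} gives $|\nabla^kv(s_j)|\le C_kz^{-n}$. So a subsequence converges in $C^2_{\rm loc}$ and, by dominated convergence, in $H^1$. The limit is positive, and it solves \eqref{emden} by \eqref{diss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
Here $N\ge3$. If the conclusion fails, Proposition \ref{seq} provides a solution $\bar V$. We test \eqref{emden} with $\nabla z\cdot\nabla\bar V$ and with $z\bar V$, using that the Hessian of $z$ is $z$ times the metric. The boundary terms on $\partial B_R$ are $O(e^{(1-n)R})$, so we obtain the Pohozaev identities
\[
\frac{N-2}2\int z|\nabla\bar V|^2=\frac N{p+1}\int z\bar V^{p+1},\qquad
\int z|\nabla\bar V|^2=\int z\bar V^{p+1}+\frac N2\int z\bar V^2 .
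\]
They force $\frac{N-2}2<\frac N{p+1}$, that is $m>m_s$.
\end{proof}

\section{Results for the relative error}\label{sec:rel}

From now on $m>m_s$, and we put $\lambda=m\nu_*-1$, so that $e^{-\lambda\tau}=(1-t/T)^\gamma$. We prove the following stability result.

\begin{pro}\label{stab}
There are $\eps_0,C>0$, depending only on $m$ and $N$, with the following property. Let $\Te<T<\infty$ and $\lim_{\tau\to\infty}J(v(\tau))=J(V)$. Suppose that
\[
\|v(\tau_0)/V_b-1\|_\infty\le\eps\le\eps_0
\]
for some $b\in\HH$ and $\tau_0\ge0$. Then there exists $a\in\HH$ with $d(a,b)\le C\eps$ such that
\begin{equation}\label{stab1}
\|v(\tau)/V_a-1\|_\infty\le C\eps\,e^{-\lambda(\tau-\tau_0)}\qquad\forall\tau\ge\tau_0 .
\end{equation}
Moreover, if $\phi$ solves \eqref{eig} with $\nu=\nu_*$ and $\int V_a^{p-1}\phi^2=1$, then for $\tau\ge\tau_0$
\begin{equation}\label{stab2}
\left|e^{\lambda(\tau-\tau_0)}\int(v^p(\tau)-V_a^p)\,\phi-\int(v^p(\tau_0)-V_a^p)\,\phi\right|\le C\eps^2 .
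\end{equation}
\end{pro}

We set up the notation for the pole $o$; by isometry invariance, the estimates below hold for every pole with the same constants. Let
\[
h=\frac vV-1,\qquad f=(1+h)^p-1=\frac u{\mathcal V_o}-1,\qquad {\rm d}\mu=V^{p+1}\dd x .
\]
The measure $\mu$ is finite, and $\langle\cdot,\cdot\rangle$ denotes the scalar product of $L^2(\mu)$. Equation \eqref{resc} becomes
\begin{equation}\label{releq}
f_\tau=f-Ah,\qquad Ah:=-V^{-p}\Delta(Vh)=h-V^{-p-1}\operatorname{div}(V^2\nabla h).
\end{equation}
The operator $A$ is self-adjoint in $L^2(\mu)$, with form domain $\{\psi:V\psi\in H^1\}$. By \eqref{PS} its form satisfies
\begin{equation}\label{wsob}
\int\psi^2\dd\mu+\int V^2|\nabla\psi|^2=\|\nabla(V\psi)\|_2^2\ge c\,\|V\psi\|_{p+1}^2=c\,\|\psi\|_{L^{p+1}(\mu)}^2 .
\end{equation}
Since $V$ vanishes at infinity, $H^1$ embeds compactly in $L^2(V^{p-1}\dd x)$. Hence $L^2(\mu)$ has an orthonormal basis of eigenfunctions $\varphi_i$ of $A$, whose eigenvalues $\nu_i$ are those of \eqref{eig}. We put
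\[
\|f\|_{-1}:=\langle A^{-1}f,f\rangle^{1/2}=\|v^p-V^p\|_{H^{-1}} .
\]
The first lemma passes from this weak norm to the uniform one with no loss in the exponent.

\begin{lem}\label{smooth}
Let $[\tau,\tau+1]$ correspond to times in $(\Te,T)$, and assume that $K^{-1}\le1+h\le K$ on this interval. Then $\|h(\tau+1)\|_\infty\le C\|f(\tau)\|_{-1}$, with $C=C(K,m,N)$.
\end{lem}

\begin{proof}
By Proposition \ref{bounds}, $\nabla h$ is bounded and $V^{p+1}|f_\tau|\le Cz^{-2n}$. This justifies the differentiations and integrations by parts below. From \eqref{releq},
\[
\frac12\frac{\rm d}{{\rm d}\tau}\|f\|_{-1}^2+\langle f,h\rangle=\|f\|_{-1}^2 .
\]
Since $fh\asymp h^2$, we deduce that
\begin{equation}\label{L2}
\int_\tau^{\tau+1}\!\!\int h^2\dd\mu\dd s\le C\|f(\tau)\|_{-1}^2 .
\end{equation}

We now use Moser iteration. For $q\ge2$ let $\psi=|h|^{q/2}$ and
\[
P_q(h)=q\int_0^hp(1+s)^{p-1}|s|^{q-2}s\dd s .
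\]
Then $P_q(h)\asymp\psi^2$, uniformly in $q$. Testing \eqref{releq} with $q|h|^{q-2}h$ and using \eqref{wsob}, we get
\[
\frac{\rm d}{{\rm d}\tau}\int P_q(h)\dd\mu+c\,\|\psi\|_{L^{p+1}(\mu)}^2\le Cq\int\psi^2\dd\mu .
\]
With $\vartheta=2p/(p+1)>1$, H\"older's inequality gives
\[
\int\psi^{2\vartheta}\dd\mu\le\|\psi\|_{L^{p+1}(\mu)}^2\left(\int\psi^2\dd\mu\right)^{\vartheta-1}.
\]
Let $q_i=2\vartheta^i$ and $S_i=\HH\times[\tau+\frac12-2^{-i-1},\tau+1]$, with the measure ${\rm d}\mu\dd s$. Inserting a cutoff in time in the differential inequality, we obtain
\[
\|h\|_{L^{q_{i+1}}(S_{i+1})}\le(C2^iq_i)^{1/q_i}\,\|h\|_{L^{q_i}(S_i)} .
\]
The product of these constants converges, so the claim follows from \eqref{L2}.
\end{proof}

Next we need the nondegeneracy of $V$, due to Ganguly and Sandeep \cite{GS}, and the gradient inequality that follows from it (compare \cite{BGKM}). We include a short proof valid for all $N\ge2$. Its radial part is an argument of the type used in \cite{K}.

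\begin{lem}\label{loj}
The eigenspace of \eqref{eig} for $a=o$ and $\nu=p$ is the tangent space at $V$ of the family $\{V_a\}$. Moreover, for all $w$ in a neighbourhood of $V$ in $H^1$,
\begin{equation}\label{lojineq}
|J(w)-J(V)|\le C\|J'(w)\|_{H^{-1}}^2 .
\end{equation}
\end{lem}

\begin{proof}
We decompose in spherical harmonics. The tangent space consists of the functions $V'(r)Y$ with $Y$ of degree one, and these are eigenfunctions for $\nu=p$. Since $V'<0$, $p$ is the lowest eigenvalue in degree one, and the radial profile is unique up to a factor. In higher degrees all eigenvalues are therefore larger than $p$.

Suppose that $\phi\ne0$ is a radial eigenfunction for $\nu=p$. Since $V$ minimizes the Sobolev quotient, the only eigenvalue below $p$ is $1$, with eigenfunction $V$. Hence $\int V^p\phi=0$, and $\phi$ changes sign exactly once, say at $r_0$. Let
\[
s(r)=\int_r^\infty(\sinh\rho)^{-n}\dd\rho,\qquad \zeta=s\,(\sinh r)^nV'=-s\,\partial_sV\in H^1 .
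\]
Differentiating the equation $\partial_s^2V+(\sinh r)^{2n}V^p=0$, we find
\[
(\Delta+pV^{p-1})\zeta=2(1-n\chi)V^p,\qquad \chi=s\cosh r\,(\sinh r)^{n-1}.
\]
Testing with $\phi$ gives $\int(\chi-\chi(r_0))V^p\phi=0$. But the substitution $\sinh\rho=y\sinh r$ shows that
\[
\chi(r)=\int_1^\infty y^{-n}\left(\frac{1+\sinh^2r}{1+y^2\sinh^2r}\right)^{1/2}{\rm d}y ,
\]
which is strictly decreasing in $r$. So $(\chi-\chi(r_0))\phi$ has one sign and is not identically zero, a contradiction.

For $w$ near $V$, the norm of $w-V_a$ in $H^1$ is minimized at some $a$, because $V_a\rightharpoonup0$ as $a\to\infty$. Then $\rho=w-V_a$ is small and orthogonal in $H^1$ to the tangent space, that is, to the kernel of $J''(V_a)$. The latter operator is the identity minus a compact one, and $J$ is of class $C^2$ and invariant under isometries. Hence $\|J'(w)\|_{H^{-1}}\ge c\|\nabla\rho\|_2$, while $|J(w)-J(V)|\le C\|\nabla\rho\|_2^2$.
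\end{proof}

\begin{proof}[Proof of Proposition \ref{stab}]
We may take $b=o$ and, shifting the rescaled time, $\tau_0=0$. The separable solutions correspond to $v=\xi(\tau)V$ with $(\xi^p)'=\xi^p-\xi$. Comparison with them gives $\eta_0>0$ and $C_0$ such that
\begin{equation}\label{short}
\|h(\tau)\|_\infty\le\eta_0\quad\Longrightarrow\quad\sup_{0\le s\le3}\|h(\tau+s)\|_\infty\le C_0\|h(\tau)\|_\infty .
\end{equation}
In particular, by Proposition \ref{bounds}(b), every $\tau>0$ corresponds to a time in $(\Te,T)$.

\smallskip\noindent\emph{Step 1: selection of the pole.}
By \eqref{schauder} we can fix $\eta\le\min(\eta_0,1/2)$ so small that \eqref{lojineq} applies to $v(\tau)$ whenever $\|h\|_\infty\le\eta$ on $[\tau-1,\tau]$. Let $\tau^*$ be the supremum of the times $\tau$ such that $\|h\|_\infty\le\eta$ on $[0,\tau]$. For small $\eps$, \eqref{short} gives $\tau^*\ge3$.

Put $\mathcal E=J(v)-J(V)$, which is nonincreasing and nonnegative. By \eqref{short} and \eqref{schauder}, $\|\nabla(v(1)-V)\|_2\le C\eps$, and so $\mathcal E(1)\le C\eps^2$. For almost every $\tau\in(1,\tau^*)$, Lemma \ref{energy}, \eqref{lojineq}, \eqref{diss} and \eqref{PS} give
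\[
\|\partial_\tau v^p\|_{H^{-1}}^2=\|J'(v)\|_{H^{-1}}^2\le CI=-C\mathcal E',\qquad \mathcal E\le-C\mathcal E' .
\]
Hence $\mathcal E\le C\eps^2e^{-2\sigma\tau}$ on $[1,\tau^*)$, for some $\sigma=\sigma(m,N)>0$. We apply the Cauchy--Schwarz inequality on time intervals of length at most one, and add the results. This yields
\begin{equation}\label{length}
\|v^p(\tau')-v^p(\tau)\|_{H^{-1}}\le C\eps\,e^{-\sigma\tau}\qquad\text{for }1\le\tau\le\tau'<\tau^* .
\end{equation}
In particular $\|f\|_{-1}\le C\eps$ on $[1,\tau^*)$. By Lemma \ref{smooth} and \eqref{short}, $\|h\|_\infty\le C\eps$ on $[0,\tau^*)$. If $\tau^*$ were finite, \eqref{short} applied at $\tau^*-1$ would contradict its definition, provided $\eps_0$ is small. Thus $\tau^*=\infty$.

By \eqref{length}, $v^p$ converges in $H^{-1}$. Along a sequence of times at which $I\to0$, the function $v$ converges to a positive $H^1$ solution of \eqref{emden}, as in the proof of Proposition \ref{seq}. So the limit of $v^p$ is $V_a^p$ for some $a$, and $\|V_a/V-1\|_\infty\le C\eps$. Along a geodesic ray from $o$ through $a$, the ratio $V_a/V$ tends to $e^{n\,d(a,o)}$. Therefore $d(a,o)\le C\eps$.

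From now on $h$, $f$, $A$ and $\mu$ refer to the pole $a$. Letting $\tau'\to\infty$ in \eqref{length} and using Lemma \ref{smooth}, we obtain
\begin{equation}\label{sigma}
\|h(\tau)\|_\infty\le C\eps\,e^{-\sigma\tau}\qquad\forall\tau\ge0 .
\end{equation}

\smallskip\noindent\emph{Step 2: the sharp rate.}
Suppose that \eqref{sigma} holds for some $\sigma>0$ with $2\sigma\ne\lambda$. Then $R=mf-h$ satisfies $\|R\|_\infty\le C\eps^2e^{-2\sigma\tau}$. By \eqref{releq}, the coefficients $f_i=\langle f,\varphi_i\rangle$ obey
\begin{equation}\label{modes}
f_i'=-(m\nu_i-1)f_i+\nu_i\langle R,\varphi_i\rangle .
\end{equation}
For the finitely many $i$ with $\nu_i\le p$, we integrate \eqref{modes} backwards from infinity, where $f_i\to0$. This gives $|f_i|\le C\eps^2e^{-2\sigma\tau}$.

Let $f^+$ be the projection of $f$ on the remaining modes, for which $\nu_i\ge\nu_*$. We have
\[
\sup_{\nu\ge\nu_*}\nu^{1/2}e^{-(m\nu-1)s}\le C(1+s^{-1/2})\,e^{-\lambda s}\qquad\forall s>0 .
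\]
Integrating \eqref{modes} forwards, we therefore get
\begin{align*}
\|f^+(\tau)\|_{-1}&\le C\eps\,e^{-\lambda\tau}+C\int_0^\tau(1+s^{-1/2})\,e^{-\lambda s}\,\|R(\tau-s)\|_{L^2(\mu)}\dd s\\
&\le C\eps\,e^{-\min(2\sigma,\lambda)\tau}.
\end{align*}
By Lemma \ref{smooth}, \eqref{sigma} holds with $\min(2\sigma,\lambda)$ in place of $\sigma$. We may decrease the initial $\sigma$ so that no $2^j\sigma$ equals $\lambda$. Finitely many repetitions then give \eqref{stab1}.

Now $\|R\|_\infty\le C\eps^2e^{-2\lambda\tau}$. Integrating \eqref{modes} for the eigenfunction $\phi/V_a$ gives \eqref{stab2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
If $u$ converges to $\mathcal V_a$ in relative error, then $u^m(t_0)\le Cz^{-n}$ for some $t_0<T$. By Proposition \ref{bounds}(b), $\Te<T$.

Conversely, let $\Te<T$. By Lemma \ref{linfty}, Proposition \ref{seq} applies, and by \cite{MS} its limit $\bar V$ equals $V_b$ for some $b$. Since $J(v(\tau))$ is monotone, it converges to $J(V_b)=J(V)$. Moreover $v^p(s_j)\to V_b^p$ in $L^2$, hence in $H^{-1}$, and $v\asymp V_b$ on $[s_j,s_j+1]$ uniformly in $j$. Lemma \ref{smooth} gives
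\[
\|v(s_j+1)/V_b-1\|_\infty\to0 .
\]
We can thus apply Proposition \ref{stab} with $\tau_0=s_j+1$ and $j$ large. It provides a point $a$ such that
\begin{equation}\label{final}
\|v(\tau)/V_a-1\|_\infty=O(e^{-\lambda\tau})\qquad\text{as }\tau\to\infty . \qedhere
\end{equation}
\end{proof}

\section{Results for derivatives and optimality of the rate}\label{sec:der}

\begin{proof}[Proof of Theorem \ref{main}(ii) and of Theorem \ref{harnack}]
Let $m>m_s$ and $\Te<T$. The pole is unique because $V_a\ne V_b$ for $a\ne b$. By \eqref{final} and \eqref{schauder}, every spatial derivative of $h=v/V_a-1$ is $O(e^{-\lambda\tau})$, uniformly on $\HH$. The same is then true of $u/\mathcal V_a-1=(1+h)^p-1$. This is \eqref{rate} for $t$ close to $T$, and Proposition \ref{bounds}(a) covers the remaining compact time interval.

The bounds of Theorem \ref{harnack} on $[t_0,t_1]$, and its last assertion, are Proposition \ref{bounds}. For $m>m_s$ the bounds are uniform in $t_1$, by \eqref{rate} and because $V_a\asymp z^{-n}$ and $|\nabla^kV_a|\le C_kV_a$.
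\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $\phi$ solve \eqref{eig} with $a=o$, $\nu=\nu_*$ and $\int V^{p-1}\phi^2=1$. By elliptic regularity $\phi$ is smooth and bounded. Iterating \eqref{G4} in the identity $\phi=\nu_*\G(V^{p-1}\phi)$, we obtain $|\phi|\le CV$. For small $\eps>0$ take
\[
u_0=V^p+\eps V^{p-1}\phi .
\]
Comparison with separable solutions gives $\Gamma(0)=1+O(\eps)$. Since $v^p(0)=u_0/\Gamma(0)$, we have $\|v(0)/V-1\|_\infty\le C\eps$. By Corollary \ref{data} and the proof of part (i), $J(v(\tau))\to J(V)$. So Proposition \ref{stab} applies with $\tau_0=0$, and the limiting pole satisfies $d(a,o)\le C\eps$.

Let $\iota$ be the translation along a geodesic that sends $o$ to $a$, and let $\phi_a=\phi\circ\iota^{-1}$. Eigenfunctions for different eigenvalues are orthogonal. Hence $\int V_a^p\phi_a=0$, and the $C^1$ function $b\mapsto\int V_b^p\phi$ vanishes at $o$ together with its differential. It follows that $\int V^p\phi_a=\int V_{\iota^{-1}(o)}^p\phi=o(\eps)$. Therefore, as $\eps\to0$,
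\[
\int(v^p(0)-V_a^p)\,\phi_a=\frac1{\Gamma(0)}\left(\int V^p\phi_a+\eps\int V^{p-1}\phi\,\phi_a\right)=\eps+o(\eps).
\]
For small $\eps$, \eqref{stab2} now gives $\int(v^p(\tau)-V_a^p)\,\phi_a\ge\frac\eps2e^{-\lambda\tau}$ for all $\tau\ge0$. The left-hand side is at most $C\|u(t)/\mathcal V_a(t)-1\|_\infty$, which proves the claim.
\end{proof}

\begin{oss}
Radial data may converge strictly faster than general ones. For such data $a=o$ and only radial modes occur in \eqref{modes}, so $\nu_*$ can be replaced by the first radial eigenvalue above $p$.

For example, let $m=(N-1)/N$. Then $V=(Nn)^n(1+\cosh r)^{-n}$, and in the Poincar\'e ball
\[
A=1+\frac1{2Nn}\Big[2N\,x\cdot\nabla_{\mathbb R^N}-(1-|x|^2)\Delta_{\mathbb R^N}\Big].
\]
Polynomials are dense in $L^2(\mu)$, and $A$ does not increase their degree. If $Y$ is a homogeneous harmonic polynomial of degree $\ell$, the eigenfunction with leading term $|x|^{2j}Y$ has eigenvalue
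\[
1+\frac{N(\ell+2j)+j(2j+2\ell+N-2)}{Nn}.
\]
Thus $\nu_*=1+2/n$, attained for $(\ell,j)=(2,0)$, while the first radial eigenvalue above $p$ is $1+3/n$. In every dimension the optimal rate for this value of $m$ is therefore $T-t$, whereas for radial data the relative error is $O((T-t)^2)$.
\end{oss}

\end{document}
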